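\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[a4paper,bottom=3cm,top=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\HS}{\mathscr H}
\newcommand{\Hreg}{\mathscr H_{\rm reg}}
\newcommand{\DC}{\mathscr C}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

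\title{Logarithmic Reeh-Schlieder Approximation and\\ Scattering of Embedded Wigner Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Haag-Ruelle scattering states for Wigner particles in local
relativistic quantum field theories without mass gaps. It suffices that
single-particle vectors can be created from the vacuum, by operators of norm and
localization radius $R$, up to an error of order $(\ln R)^{-1/2-\eta}$. Our
hypothesis follows from Duell's strengthened Reeh-Schlieder property and from
the spectral conditions of Herbst and Herdegen, and it holds in models where all
of these fail. The proof uses a norm estimate for spatial averages of local
operators on states of bounded energy. Whether any rate of approximation is
needed at all remains open.
\end{abstract}

\section{Introduction}

A stable neutral atom has a sharp mass $m$, but by adding soft photons one
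obtains states of every slightly larger mass. Its mass shell is thus embedded in
the continuous spectrum, and the scattering theory of Haag and Ruelle
\cite{Ha58,Ru62,Hep65} does not apply. For massless particles this difficulty is
overcome by Huygens' principle \cite{Bu77}. For massive particles, the known
constructions all need an additional quantitative hypothesis; see the surveys
\cite{BD,HPR26}.

Two kinds of hypotheses have been used. The first concerns the spectral weight
\begin{equation}\label{eq:sigma}
 \sigma_\xi(\epsilon):=\norm{\mathbf 1_{(0,\epsilon)}(|M-m|)\,\xi}
\end{equation}
of a local vector $\xi=A\Omega$ near the mass shell, where $M$ is the mass
operator and $\Omega$ the vacuum. Herbst \cite{Hrb71} required
$\sigma_\xi(\epsilon)=O(\epsilon^\eta)$ for some $\eta>0$. Dybalski \cite{Dy05}
showed that this suffices also in the presence of massless particles. Herdegen
\cite{Hdg13}, in a setting which admits non-local fields, weakened it to the
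Dini-type condition
\begin{equation}\label{eq:dini}
 \int_0^{1/2}\sigma_\xi(\epsilon)\,\frac{\dd\epsilon}{\epsilon}<\infty ;
\end{equation}
see also \cite{DH14}. The second kind is due to Duell \cite{Du17}. He assumed
that a single-particle vector $\Psi$ has \emph{finite Reeh-Schlieder degree}:
there are operators $A_\beta$, localized in a fixed bounded region, with
\begin{equation}\label{eq:RS}
 \norm{A_\beta\Omega-\Psi}\le\beta,\qquad \norm{A_\beta}\le\beta^{-\gamma}
\end{equation}
for some $\gamma>0$ and all small $\beta>0$.

We replace both kinds by one weaker condition. Let $\Alg(\DC_R)$ be the algebra
of the double cone of radius $R$, and put
\begin{equation}\label{eq:delta}
 \delta_\Psi(R):=\inf\{\norm{A\Omega-\Psi}:\ A\in\Alg(\DC_R),\ \norm A\le R\},
 \qquad R\ge1 .
\end{equation}
This function tends to zero for every vector $\Psi$. Our main result,
Theorem~\ref{thm:main}, is that scattering states exist and have Fock structure
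as soon as
\begin{equation}\label{eq:L}\tag{L}
 \int_\ee^\infty\delta_\Psi(R)\,\frac{\dd R}{R\sqrt{\ln R}}<\infty .
\end{equation}
For comparison, \eqref{eq:RS} and Herbst's condition both lead to a power-law
decay of $\delta_\Psi$, and \eqref{eq:dini} leads to
$\int\delta_\Psi(R)\,\dd R/R<\infty$. Our theorem has three consequences
(Proposition~\ref{prop:criteria}).
\begin{enumerate}[(a)]
\item In \eqref{eq:RS} the norms may grow exponentially, as
 $\norm{A_\beta}\le\exp(\beta^{-\gamma})$ with $\gamma<2$.
\item The bound $\sigma_\xi(\epsilon)=O(|\ln\epsilon|^{-s})$ suffices for
 $s>1/2$, whereas \eqref{eq:dini} needs $s>1$.
\item It suffices that the single-particle state approaches the vacuum in norm
 on the commutant $\Alg(\DC_R)'$, at the rate $(\ln R)^{-1-\eta}$.
\end{enumerate}
The theorem also allows overlapping velocities, and it applies to creation
operators built from arbitrary local operators. In Appendix~\ref{app:gff} we give
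models in which \eqref{eq:L} holds on a dense set, while \eqref{eq:dini} and
\eqref{eq:RS} fail for every non-zero single-particle vector. There we also show
that \eqref{eq:RS} fails in the massive generalized free models whose status was
left open in \cite[App.~C]{Du17}.

Let us explain how \eqref{eq:L} enters. As in \cite{Du17}, we compare
approximants at the times $T_j=q^j$, with $q>1$ close to one, and sum the norms
of their differences. Two things are then needed. First, the creation operators
must be bounded on states of bounded energy, although the underlying local
operators grow in norm and in size. We show that spatial averages of a local
operator converge to its vacuum expectation value \emph{in norm} on such states,
with an explicit rate (Theorem~\ref{thm:avg}). It follows that our creation
operators satisfy canonical commutation relations in the limit, and this gives
uniform bounds for any number of particles.

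Second, the single-particle differences must be summable. We keep the local
operator fixed for $2^\ell\le j<2^{\ell+1}$ and average over the whole interval
$[T_j,T_{j+1}]$. The $2^\ell$ differences in such a block are then almost
orthogonal parts of a single error vector. The sum of their norms exceeds the
norm of that vector only by a factor of order $2^{\ell/2}$, instead of $2^\ell$.
This is the origin of the square root in \eqref{eq:L}.

Averages over intervals proportional to the time already appear in \cite{Hdg13}.
The use of growing localization regions was proposed in \cite[Sec.~9]{Du17}. It
is also announced there that exponential norm growth can be handled when the
vacuum is isolated in the spectrum, which we do not assume.

Section~\ref{sec:frame} fixes the framework, and Section~\ref{sec:avg} contains
the estimate for spatial averages. In Section~\ref{sec:creation} we introduce
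creation operators and study their commutators. The Fock structure is derived in
Section~\ref{sec:fock}, before convergence is proved in Section~\ref{sec:conv}.
Section~\ref{sec:criteria} relates \eqref{eq:L} to the earlier conditions, and
Section~\ref{sec:concl} describes what remains open.

\section{Framework and assumptions}\label{sec:frame}

We consider a net of von Neumann algebras $\mathcal O\mapsto\Alg(\mathcal O)$ on
a Hilbert space $\HS$, indexed by the bounded open regions of Minkowski space
$\R^4$. Translations act by a strongly continuous unitary group
$U(x)=\ee^{\ii(x^0H-\bx\cdot\bP)}$ with spectral measure $E$. We write
$A(x)=U(x)AU(x)^*$, $A(\bx)=A(0,\bx)$ and $M=(H^2-\bP^2)^{1/2}$. The postulates
are the standard ones, as used in \cite{Du17}.
\begin{enumerate}[(HK1)]
\item $\Alg(\mathcal O_1)\subset\Alg(\mathcal O_2)$ if
 $\mathcal O_1\subset\mathcal O_2$.
\item Algebras of space-like separated regions commute.
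\item $U(x)\Alg(\mathcal O)U(x)^*=\Alg(\mathcal O+x)$.
\item $E(\{0\})$ is the projection $E_\Omega$ onto a unit vector $\Omega$.
\item $E$ is supported in the closed forward light cone.
\item $\Alg(\mathcal O)\Omega$ is dense in $\HS$ for every non-empty
 $\mathcal O$.
\end{enumerate}
We fix a mass $m\ge0$ and set $\omega_m(\bp)=(\bp^2+m^2)^{1/2}$. The
single-particle space $\HS_m$ is the range of
$E_m:=E(\{p\neq0:p^0=\omega_m(\bp)\})$. Further notation is
\[
 \vev A:=\langle\Omega,A\Omega\rangle,\qquad Q_a:=E(\{p^0\le a\}),\qquad
 \Lambda:=H-\omega_m(\bP),
\]
and $\hat\chi(p):=\int\ee^{\ii p\cdot x}\chi(x)\,\dd^4x$. With
$|x|_c:=|x^0|+|\bx|$, the double cone of radius $R$ is $\DC_R=\{|x|_c<R\}$. The
regions $\DC_R+x$ and $\DC_R+y$ are space-like separated if
$|\bx-\by|-|x^0-y^0|\ge2R$.

The cluster theorem of Araki, Hepp and Ruelle \cite{AHR62} states that
$\langle A\Omega,U(0,\bx)(1-E_\Omega)A\Omega\rangle=O(|\bx|^{-2})$ for every
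local operator $A$ which is smooth in norm under translations. We need it only
through two familiar consequences.

\begin{Lem}\label{lem:cluster}
On $\Omega^\perp$ the spectral measure of $\bP$ is Lebesgue absolutely
continuous. For every local $Z$ and every $\phi\in\HS$ we have
$\langle\phi,Z(\bx)\phi\rangle\to\vev Z\norm\phi^2$ as $|\bx|\to\infty$.
\end{Lem}
\begin{proof}
The function in the cluster theorem is square integrable. Hence the spectral
measure of $(1-E_\Omega)A\Omega$ has a density, and such vectors are dense in
$\Omega^\perp$. By the Riemann-Lebesgue lemma, $U(0,\bx)\to E_\Omega$ weakly. If
$\phi=Y\Omega$ with local $Y$, then
$\langle\phi,Z(\bx)\phi\rangle=\langle Y^*Y\Omega,U(0,\bx)Z\Omega\rangle$ for
large $|\bx|$, which has the stated limit. Such $\phi$ are dense.
\end{proof}

\begin{Def}[regular vectors]
A vector $\Psi\in\HS$ is \emph{regular} if it satisfies \eqref{eq:L}. We denote
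by $\Hreg$ the closure of the set of regular vectors in $\HS_m$.
\end{Def}

The function $\delta_\Psi$ is non-increasing, and it tends to zero by (HK6).
Convergence of the integral in \eqref{eq:L} is not affected if $\delta_\Psi(R)$
is replaced by $\delta_\Psi(cR^s)$ with $c,s>0$. It follows that the regular
vectors form a linear space which is invariant under translations. Thus $\Hreg$
is a subspace invariant under all bounded functions of $(H,\bP)$. In a
Poincar\'e covariant theory it is Poincar\'e invariant for the same reason, so
for an irreducible multiplet one non-zero regular vector suffices.

\section{Spatial averages on states of bounded energy}\label{sec:avg}

We first show that the energy of a state controls the Dirichlet integral of its
local expectation values. The argument is a double-commutator estimate of the
kind used in proofs of Goldstone's theorem, see e.g.\ \cite{LPW81}. Applying it
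to light-like translations gives access to the spatial derivatives.

\begin{Lem}[gradient bound]\label{lem:grad}
Let $Z=Z^*\in\Alg(\DC_R)$ be smooth in norm under translations, and put
$\norm Z_{(1)}:=\norm Z+\sum_\nu\norm{\partial_\nu Z}$. For a unit vector
$\phi\in Q_a\HS$, the function $z(\bx):=\langle\phi,Z(\bx)\phi\rangle$ satisfies
\[
 \norm{\nabla z}_{L^2(\R^3)}\le C\,a^{1/2}R^{3/2}\norm Z_{(1)}
\]
with a numerical constant $C$.
\end{Lem}
\begin{proof}
Let $K=H\mp P_j$ be the generator of translations along $(1,\pm\mathbf e_j)$,
and let $\dot Z=\partial_0Z\pm\partial_jZ$. By (HK5) we have $K\ge0$ and
$\langle\phi,K\phi\rangle\le2a$. For real $g\in C_c(\R^3)$ define the bounded
self-adjoint operators
\[
 X=\int g(\bx)Z(\bx)\,\dd^3x,\qquad \dot X=\int g(\bx)\dot Z(\bx)\,\dd^3x .
\]
By locality, $[Z(\bx),\dot Z(\by)]=0$ for $|\bx-\by|>2R$. Young's inequality
gives
\[
 \norm{[X,\dot X]}\le b:=CR^3\norm Z_{(1)}^2\norm g_2^2 .
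\]
The function $s\mapsto\ee^{\ii sK}X\ee^{-\ii sK}$ is differentiable in norm, with
derivative $\dot X$ at $s=0$. Therefore $\ee^{-\ii\lambda X}$ preserves the
domain of $K$, and on this domain Duhamel's formula yields
\[
 \ee^{\ii\lambda X}K\ee^{-\ii\lambda X}
 =K-\int_0^\lambda\ee^{\ii sX}\dot X\ee^{-\ii sX}\,\dd s .
\]
The left side is positive, and the integrand differs from $\dot X$ by at most
$|s|b$ in norm. Thus
\[
 0\le2a-\lambda\langle\phi,\dot X\phi\rangle+\tfrac12\lambda^2b
 \qquad\text{for all }\lambda\in\R,
\]
which means $|\langle\phi,\dot X\phi\rangle|\le2\sqrt{ab}$. Taking the difference
of the two choices of sign, we get $|\int g\,\partial_jz|\le2\sqrt{ab}$. Since
$g$ is arbitrary, the claim follows.
\end{proof}

In three space dimensions, Sobolev's inequality turns this into a bound on the
deviation from the vacuum. Related statements on states of bounded energy have
been derived from phase-space conditions \cite{Dy09}; no such condition is needed
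here.

\begin{Thm}[spatial averages]\label{thm:avg}
For each $a>0$ there is a constant $C_a$ such that, for all $R\ge1$,
$Z\in\Alg(\DC_R)$ and $g\in L^1(\R^3)\cap L^{6/5}(\R^3)$,
\[
 \Big\|Q_a\int g(\bx)\big(Z(\bx)-\vev Z\big)\,\dd^3x\;Q_a\Big\|
 \le C_a\,R^{3/2}\,\norm Z\,\norm g_{6/5}.
\]
\end{Thm}
\begin{proof}
We may assume $Z=Z^*$. The norm of an operator is at most twice its numerical
radius. By H\"older's inequality it therefore suffices to show
\begin{equation}\label{eq:L6}
 \norm{z-\vev Z}_6\le C_aR^{3/2}\norm Z
\end{equation}
for $z(\bx)=\langle\phi,Z(\bx)\phi\rangle$ and all unit vectors $\phi\in Q_a\HS$.

Suppose first that $Z$ is smooth. By Lemma~\ref{lem:cluster}, the Lipschitz
functions $(|z-\vev Z|-\epsilon)_+$ have compact support. We apply Sobolev's
inequality to them and let $\epsilon\to0$. With Lemma~\ref{lem:grad} this gives
\begin{equation}\label{eq:L6smooth}
 \norm{z-\vev Z}_6\le C\norm{\nabla z}_2\le Ca^{1/2}R^{3/2}\norm Z_{(1)} .
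\end{equation}

For general $Z$, note that the matrix elements of $Q_aZ(x)Q_a$ have Fourier
transforms supported in $\Delta=\{|p^0|\le a,\ |\bp|\le2a\}$. Choose
$0\le\theta\in C_c^\infty(\DC_1)$ with integral one and with support so small
that $\hat\theta$ has no zeros in $\Delta$. Choose a Schwartz function $\theta'$
with $\hat\theta\,\hat\theta'=1$ near $\Delta$. Then
$Z_0:=\int\theta(u)Z(u)\,\dd^4u$ is a smooth self-adjoint element of
$\Alg(\DC_{R+1})$ with $\norm{Z_0}_{(1)}\le C_a\norm Z$, and
\[
 Q_a\big(Z-\vev Z\big)Q_a=\int\theta'(u)\,Q_a\big(Z_0(u)-\vev{Z_0}\big)Q_a\,\dd^4u .
\]
Now \eqref{eq:L6} follows from Minkowski's inequality and from
\eqref{eq:L6smooth}, applied to $Z_0$ and the vectors $U(-u)\phi$.
\end{proof}

\section{Creation operators and their commutators}\label{sec:creation}

Let $\tilde f\in C_c^\infty(\R^3)$, with $0\notin\supp\tilde f$ if $m=0$. The
associated Klein-Gordon solution and its \emph{velocity support} are
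\[
 f(t,\bx)=\int\frac{\dd^3p}{(2\pi)^3}\,
 \ee^{\ii\bp\cdot\bx-\ii\omega_m(\bp)t}\tilde f(\bp),\qquad
 \Gamma_f=\{\bp/\omega_m(\bp):\bp\in\supp\tilde f\}.
\]
We use the following standard properties; see \cite[Appendix~1 to XI.3]{RS3} or
\cite[Secs.~4 and 5]{Du17}. The norm $\norm{f(t,\cdot)}_2$ is constant, and
$\norm{f(t,\cdot)}_\infty\le C(1+|t|)^{-1}$. For each neighbourhood $V$ of
$\Gamma_f$ and each $N$,
\begin{equation}\label{eq:KG}
 |f(t,\bx)|\le C_N(1+|t|+|\bx|)^{-N}\qquad\text{if }\bx\notin tV .
\end{equation}
In particular
\begin{equation}\label{eq:KGp}
 \norm{f(t,\cdot)}_3\le C(1+|t|)^{-1/3},\qquad
 \norm{f(t,\cdot)}_1\le C(1+|t|)^3 .
\end{equation}

A \emph{packet} is a pair $(f,\chi)$, where $f$ is as above and
$\hat\chi\in C_c^\infty(\{p^0>0\})$. For a local operator $A$ we set
\[
 B_t(A):=\int\dd^4u\,\chi(u)\int\dd^3x\,f(t,\bx)\,A\big(u+(t,\bx)\big).
\]
With the abbreviation $F:=\hat\chi(H,\bP)\tilde f(\bP)$, the spectral calculus
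gives
\begin{equation}\label{eq:single}
 B_t(A)\Omega=\ee^{\ii t\Lambda}FA\Omega .
\end{equation}
Choose $0<e_-<e_+$ such that $e_-<p^0<e_+$ on $\supp\hat\chi$. The usual
energy transfer relations for $B_t=B_t(A)$ read
\begin{equation}\label{eq:transfer}
 B_tQ_a=Q_{a+e_+}B_tQ_a,\qquad B_t^*Q_a=Q_{a-e_-}B_t^*Q_a .
\end{equation}
Since $Q_a=0$ for $a<0$, we have $B_t^*\Omega=0$.

In the next three statements, $B_t=B_t(A)$ and $B'_{t'}=B'_{t'}(A')$ are formed
with packets $(f,\chi)$ and $(f',\chi')$ from operators $A,A'\in\Alg(\DC_R)$,
$R\ge1$. Constants may depend on the packets and on $a$, but not on $A$, $A'$,
$R$ or the times.

\begin{Lem}[canonical commutation relations]\label{lem:ccr}
For all $t,t'\in\R$,
\[
 \big\|Q_a\big([B_t^*,B'_{t'}]-\langle B_t\Omega,B'_{t'}\Omega\rangle\big)Q_a\big\|
 \le C\,\norm A\norm{A'}\,\frac{(R+|t-t'|)^{9/2}}{(1+|t|)^{1/3}} .
\]
\end{Lem}
\begin{proof}
Since $B_t^*\Omega=0$, the subtracted number is the vacuum expectation value of
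the commutator. We write
\[
 [B_t^*,B'_{t'}]=\int\dd^4u\,\dd^4u'\,\overline{\chi(u)}\chi'(u')
 \int\dd^3y\int\dd^3x\;g_\by(\bx)\,Z_{u,u',\by}(t,\bx),
\]
where
\[
 Z_{u,u',\by}=\big[A(u)^*,A'\big(u'+(t'-t,\by)\big)\big],\qquad
 g_\by(\bx)=\overline{f(t,\bx)}\,f'(t',\bx+\by).
\]
Put $L=R+|t-t'|+|u|_c+|u'|_c$. The operator $Z_{u,u',\by}$ vanishes for
$|\by|\ge2L$, and otherwise it belongs to $\Alg(\DC_{3L})$. By H\"older's
inequality and \eqref{eq:KGp},
\[
 \norm{g_\by}_{6/5}\le\norm{f(t,\cdot)}_3\norm{f'(t',\cdot)}_2\le C(1+|t|)^{-1/3}.
\]
Time translations commute with $Q_a$, so Theorem~\ref{thm:avg} applies to the
$\bx$-integral. After the $\by$-integration we obtain the bound
$C\norm A\norm{A'}L^{9/2}(1+|t|)^{-1/3}$. The remaining integrals converge
because $L\le(R+|t-t'|)(1+|u|_c)(1+|u'|_c)$.
\end{proof}

The iteration in the next proof is that of Buchholz \cite{Bu90}. Combined with
Lemma~\ref{lem:ccr}, it gives a bound whose leading term involves
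$\norm{A\Omega}$ rather than $\norm A$.

\begin{Prop}[energy bounds]\label{prop:energy}
For all $t\in\R$,
\[
 \norm{B_tQ_a}^2+\norm{B_t^*Q_a}^2\le
 C\big(\norm{A\Omega}^2+\norm A^2R^{9/2}(1+|t|)^{-1/3}\big).
\]
\end{Prop}
\begin{proof}
Let $c=\norm{Q_a[B_t^*,B_t]Q_a}$. For $b\le a$ we have
$\norm{B_tQ_b}^2\le c+\norm{B_t^*Q_b}^2$. By \eqref{eq:transfer},
$\norm{B_t^*Q_b}\le\norm{Q_{b-e_-}B_t^*}=\norm{B_tQ_{b-e_-}}$. We iterate until
the index of $Q$ becomes negative. Both terms on the left of the claim are then
seen to be at most $(1+a/e_-)c$. Finally, $c$ is estimated by
Lemma~\ref{lem:ccr} and \eqref{eq:single}.
\end{proof}

For disjoint velocity supports, creation operators commute asymptotically even
if their times differ by a fixed small fraction. This is known from
\cite{Hdg13,Du17}; we include the proof to keep track of $R$.

\begin{Lem}[non-equal time commutators]\label{lem:comm}
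Let $\Gamma_f$ and $\Gamma_{f'}$ have distance $d>0$, and let $1<q^2\le1+d/12$.
For all $N$, all $T\ge R^2$ and all $t,t'\in[T,q^2T]$,
\[
 \norm{[B_t,B'_{t'}]}\le C_N\norm A\norm{A'}\,T^{-N}.
\]
\end{Lem}
\begin{proof}
By \eqref{eq:KGp} we have $\norm{B_t}\le CT^3\norm A$, so we may assume that $T$
is large. Let $V,V'$ be the $d/4$-neighbourhoods of $\Gamma_f,\Gamma_{f'}$. They
lie in the ball of radius $2$. In the definition of $B_t$, restrict the
integration to $\bx\in tV$ and $|u|_c\le dT/16$. By \eqref{eq:KG} this changes
$B_t$ by at most $C_N\norm AT^{-N}$, for any $N$. Treat $B'_{t'}$ in the same
way. The remaining points $y=u+t(1,\bv)$ and $y'=u'+t'(1,\bv')$ satisfy
\[
 |\by-\by'|-|y^0-y'^0|\ge t|\bv-\bv'|-3|t-t'|-|u|_c-|u'|_c\ge dT/8 .
\]
For large $T$ this exceeds $2R$, so the truncated operators commute.
\end{proof}

From now on we fix $\kappa:=1/20$. This value does not depend on the number of
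particles. It is chosen so that $\frac{13}2\kappa<\frac13$.

\begin{Def}[creation families]\label{def:family}
An outgoing \emph{creation family} for $\Phi\in\HS_m$ is a family of operators
\[
 \BB_T=\int B_t(A_T)\,\dd\nu_T(t),
\]
defined for large $T$ with a fixed packet, such that
\begin{enumerate}[(i)]
\item $\nu_T$ is a probability measure on $[T,T+T^\kappa]$,
\item $A_T\in\Alg(\DC_{T^\kappa})$, $\norm{A_T}\le T^\kappa$ and
 $\sup_T\norm{A_T\Omega}<\infty$,
\item $\BB_T\Omega\to\Phi$ as $T\to\infty$.
\end{enumerate}
For incoming families, $\nu_T$ is supported in $[-T-T^\kappa,-T]$.
\end{Def}

There are two basic examples. In the first, $A_T=A$ is any fixed local operator
and $\nu_T$ is the uniform distribution. Then $\Phi=FE_mA\Omega$ by
\eqref{eq:single} and the mean ergodic theorem. These are time-averaged operators
of the type used in \cite{Hrb71,Dy05}. In the second, $\nu_T$ is the point
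measure at $T$ and $A_T\Omega\to\Psi\in\HS_m$, so that $\Phi=F\Psi$. This is the
type used in \cite{Du17}. It is available for every $\Psi\in\HS_m$, because
$\delta_\Psi(R)\to0$.

\section{Fock structure of the approximants}\label{sec:fock}

The limits of scalar products can be computed without knowing that the vectors
converge. Neither regularity nor disjoint velocity supports are needed here.

\begin{Prop}[Fock structure]\label{prop:fock}
Let $\BB_{k,T}$ and $\BB'_{k,T}$ be outgoing creation families for $\Phi_k$ and
$\Phi'_k$, respectively. Then
\[
 \lim_{T\to\infty}\big\langle\BB_{1,T}\cdots\BB_{n,T}\Omega,\,
 \BB'_{1,T}\cdots\BB'_{n',T}\Omega\big\rangle
 =\delta_{nn'}\sum_{\pi\in\mathfrak S_n}\prod_{k=1}^n
 \langle\Phi_k,\Phi'_{\pi(k)}\rangle .
\]
\end{Prop}
\begin{proof}
For creation families, the error terms in Lemma~\ref{lem:ccr} and
Proposition~\ref{prop:energy} are $O(T^{13\kappa/2-1/3})$ and hence tend to zero.
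Averaging over the times, we obtain for every $a$
\begin{equation}\label{eq:asympCCR}
 \big\|Q_a\big([\BB_{k,T}^*,\BB'_{l,T}]-\langle\Phi_k,\Phi'_l\rangle\big)Q_a\big\|
 \longrightarrow0 .
\end{equation}
Moreover, by \eqref{eq:transfer}, any fixed product of these operators and their
adjoints maps $\Omega$ to a vector which is bounded in $T$ and lies in a fixed
space $Q_a\HS$.

If $n=0$ or $n'=0$, the claim holds because the adjoints annihilate $\Omega$.
Otherwise we move $\BB_{1,T}^*$ to the right until it acts on the vacuum. The
scalar product becomes
\[
 \sum_{l=1}^{n'}\big\langle
 \BB'^*_{l-1,T}\cdots\BB'^*_{1,T}\,\BB_{2,T}\cdots\BB_{n,T}\Omega,\;
 [\BB_{1,T}^*,\BB'_{l,T}]\,\BB'_{l+1,T}\cdots\BB'_{n',T}\Omega\big\rangle .
\]
By \eqref{eq:asympCCR}, each commutator may be replaced by
$\langle\Phi_1,\Phi'_l\rangle$ in the limit. Induction on $n$ completes the
proof.
\end{proof}

\section{Convergence of the approximants}\label{sec:conv}

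Let $\mathscr F$ be the symmetric Fock space over $\Hreg$, with vacuum
$\Omega_{\mathscr F}$ and creation operators $a^*(\Phi)$.

\begin{Thm}\label{thm:main}
Assume \emph{(HK1)--(HK6)}. There is a unique isometry $W^+:\mathscr F\to\HS$
such that
\[
 \lim_{T\to\infty}\BB_{1,T}\cdots\BB_{n,T}\Omega
 =W^+a^*(\Phi_1)\cdots a^*(\Phi_n)\Omega_{\mathscr F}
\]
in norm, for all $n\ge0$ and all outgoing creation families $\BB_{k,T}$ for
vectors $\Phi_k\in\Hreg$. It intertwines the second-quantized translations on
$\mathscr F$ with $U$. The incoming families define an isometry $W^-$ in the same
way.
\end{Thm}

The $S$-matrix is then $(W^+)^*W^-$. We treat the outgoing case; the incoming one
differs only in the sign of the time. The proof needs two lemmas. The first is
the only place where \eqref{eq:L} is used.

\begin{Lem}[summable single-particle differences]\label{lem:path}
Let $\Psi\in\HS_m$ be regular, let $(f,\chi)$ be a packet, and let $T_j=q^j$ with
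$q>1$ and $j\ge1$. There are $A_j\in\Alg(\DC_{T_j^\kappa})$ with
$\norm{A_j}\le T_j^\kappa$ and $A_j\Omega\to\Psi$ such that the operators
\[
 \DD_j:=\frac1{T_{j+1}-T_j}\int_{T_j}^{T_{j+1}}B_t(A_j)\,\dd t
\]
satisfy
\[
 \DD_j\Omega\to F\Psi,\qquad \sum_j\norm{(\DD_{j+1}-\DD_j)\Omega}<\infty .
\]
\end{Lem}
\begin{proof}
For $\ell\ge0$ put $J_\ell=\{j:2^\ell\le j<2^{\ell+1}\}$ and
$R_\ell=q^{\kappa2^\ell}$. Choose $A^{(\ell)}\in\Alg(\DC_{R_\ell})$ with
\[
 \norm{A^{(\ell)}}\le R_\ell,\qquad
 \norm{A^{(\ell)}\Omega-\Psi}\le\delta_\Psi(R_\ell)+2^{-\ell},
\]
and set $A_j=A^{(\ell)}$ for $j\in J_\ell$. This is admissible because
$R_\ell\le T_j^\kappa$. Since $\delta_\Psi$ is non-increasing,
\[
 \int_{R_{\ell-1}}^{R_\ell}\delta_\Psi(R)\,\frac{\dd R}{R\sqrt{\ln R}}
 \ge c\,2^{\ell/2}\delta_\Psi(R_\ell)\qquad(\ell\ge1)
\]
with $c>0$ independent of $\ell$. By \eqref{eq:L}, the error vectors
$\eta_\ell:=F(A^{(\ell)}\Omega-\Psi)$ therefore obey
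\begin{equation}\label{eq:etasum}
 \sum_\ell2^{\ell/2}\norm{\eta_\ell}<\infty .
\end{equation}

Let $h(\lambda)=(q-1)^{-1}\int_1^q\ee^{\ii s\lambda}\,\dd s$. From
\eqref{eq:single} and $\Lambda F\Psi=0$ we get
\[
 \DD_j\Omega=F\Psi+h(T_j\Lambda)\eta_\ell\qquad(j\in J_\ell).
\]
As $|h|\le1$, this proves $\DD_j\Omega\to F\Psi$. Moreover
$|h(q\lambda)-h(\lambda)|\le C\min(|\lambda|,|\lambda|^{-1})$, and hence
\[
 \sup_{\lambda\in\R}\;\sum_j|h(T_{j+1}\lambda)-h(T_j\lambda)|^2<\infty .
\]
The Cauchy-Schwarz inequality and the spectral theorem give
\[
 \sum_{j\in J_\ell}\big\|\big(h(T_{j+1}\Lambda)-h(T_j\Lambda)\big)\eta_\ell\big\|
 \le C\,2^{\ell/2}\norm{\eta_\ell}.
\]
This bounds the sum of $\norm{(\DD_{j+1}-\DD_j)\Omega}$ over those $j$ for which
$j$ and $j+1$ both lie in $J_\ell$. The step from $J_\ell$ to $J_{\ell+1}$
contributes at most $\norm{\eta_\ell}+\norm{\eta_{\ell+1}}$. The claim now
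follows from \eqref{eq:etasum}.
\end{proof}

\begin{Lem}[comparison at nearby times]\label{lem:compare}
Fix $c>0$ and $n$ packets with pairwise disjoint velocity supports. Let $q$ be
admissible in Lemma~\ref{lem:comm} for all pairs. Suppose that each of $\XX_k$
and $\YY_k$ has the form $\int B_{k,t}(A)\,\dd\nu(t)$, built with the $k$-th
packet, a probability measure $\nu$ on $[T,q^2T]$, and an operator
\[
 A\in\Alg(\DC_{(q^2T)^\kappa}),\qquad\norm A\le(q^2T)^\kappa,\qquad
 \norm{A\Omega}\le c .
\]
Then for large $T$, with $C$ independent of $T$ and of these measures and
operators,
\[
 \norm{\XX_1\cdots\XX_n\Omega-\YY_1\cdots\YY_n\Omega}
 \le C\sum_{k=1}^n\norm{(\XX_k-\YY_k)\Omega}+C\,T^{-1}.
\]
\end{Lem}
\begin{proof}
The difference equals
$\sum_k\XX_1\cdots\XX_{k-1}(\XX_k-\YY_k)\YY_{k+1}\cdots\YY_n\Omega$. All factors
are $O(T^4)$ in norm. By Lemma~\ref{lem:comm}, factors with different indices
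commute up to terms which decay faster than any power of $T$. Up to an error
$O(T^{-1})$, the $k$-th term can thus be replaced by
\[
 \XX_1\cdots\XX_{k-1}\YY_{k+1}\cdots\YY_n\,Q_a\,(\XX_k-\YY_k)\Omega ,
\]
where $a$ depends only on the packets. The product of the factors up to and
including $Q_a$ is uniformly bounded, by \eqref{eq:transfer},
Proposition~\ref{prop:energy} and $\frac{13}2\kappa<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a tensor $\Phi_1\otimes\dots\otimes\Phi_n$ \emph{separated} if
$\Phi_k=\tilde f_k(\bP)\Psi_k$, with regular $\Psi_k\in\HS_m$ and pairwise
disjoint velocity supports $\Gamma_{f_k}$.

\emph{Step 1: separated tensors have convergent approximants.} Choose
$\hat\chi_k$ equal to one on the part of the mass shell above $\supp\tilde f_k$,
so that $F_k\Psi_k=\Phi_k$. Take $q$ as in Lemma~\ref{lem:compare}, and let
$\DD_{k,j}$ be the operators which Lemma~\ref{lem:path} provides for $\Psi_k$.
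Put $\Xi_j=\DD_{1,j}\cdots\DD_{n,j}\Omega$. Lemma~\ref{lem:compare} with $T=T_j$
gives
\[
 \norm{\Xi_{j+1}-\Xi_j}\le C\sum_k\norm{(\DD_{k,j+1}-\DD_{k,j})\Omega}+Cq^{-j}.
\]
The right side is summable, so $\Xi_j$ converges.

Now let $\BB_{k,T}$ be creation families for $\Phi_k$ with the same packets. They
exist by the second example after Definition~\ref{def:family}. If
$T_j\le T<T_{j+1}$ and $j$ is large, then $[T,T+T^\kappa]\subset[T_j,q^2T_j]$.
Lemma~\ref{lem:compare} applies again and yields
\[
 \norm{\BB_{1,T}\cdots\BB_{n,T}\Omega-\Xi_j}
 \le C\sum_k\norm{(\BB_{k,T}-\DD_{k,j})\Omega}+Cq^{-j}\longrightarrow0 .
\]
Hence $\BB_{1,T}\cdots\BB_{n,T}\Omega$ converges.

\emph{Step 2: separated tensors are total in $\Hreg^{\otimes n}$.} Let
$\Theta\in\Hreg^{\otimes n}$ be orthogonal to all of them. Products of regular
vectors are total in $\Hreg^{\otimes n}$, so
$\tilde f_1(\bP)^*\otimes\dots\otimes\tilde f_n(\bP)^*$ annihilates $\Theta$
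whenever the velocity supports are disjoint. The joint spectral measure of the
$n$ momenta in the vector $\Theta$ therefore vanishes on the open set where all
momenta are non-zero and all velocities are distinct. The complement of this set
has Lebesgue measure zero. By Lemma~\ref{lem:cluster}, $\Theta=0$.

\emph{Step 3: general families.} Let $\Xi_T=\BB_{1,T}\cdots\BB_{n,T}\Omega$ be as
in the theorem, and let $\epsilon>0$. By Step~2 there is a finite linear
combination of separated tensors within distance $\epsilon$ of
$\Phi_1\otimes\dots\otimes\Phi_n$. Let $\Theta_T$ be the corresponding
combination of the convergent approximants from Step~1. By
Proposition~\ref{prop:fock}, $\norm{\Xi_T-\Theta_T}$ converges to the distance of
the corresponding vectors in Fock space, which is at most $\sqrt{n!}\,\epsilon$.
Since $\epsilon$ is arbitrary, $\Xi_T$ satisfies the Cauchy criterion.

By Proposition~\ref{prop:fock}, the assignment
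$a^*(\Phi_1)\cdots a^*(\Phi_n)\Omega_{\mathscr F}\mapsto\lim_T\Xi_T$ preserves
scalar products. It is thus well defined, and as its domain is total it extends
uniquely to an isometry $W^+$. Finally, $U(x)\BB_TU(x)^*$ is a creation family
for $U(x)\Phi$, obtained by translating $\chi$. This proves the intertwining
property.
\end{proof}

\section{Reeh-Schlieder families and spectral conditions}\label{sec:criteria}

We now derive the consequences (a)--(c) stated in the introduction.

\begin{Prop}\label{prop:criteria}
A vector $\Psi\in\HS_m$ belongs to $\Hreg$ in each of the following cases.
\begin{enumerate}[(i)]
\item There are $\gamma\in(0,2)$ and operators $A_\beta$, localized in a fixed
 bounded region, such that for all $a$ and all small $\beta>0$
 \[
  \norm{Q_a(A_\beta\Omega-\Psi)}\le C_a\beta,\qquad
  \norm{A_\beta}\le\exp(\beta^{-\gamma}).
 \]
\item $\Psi=E_m\xi$ for a regular vector $\xi\in\HS$, for instance
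 $\xi=A\Omega$ with local $A$, and
 \begin{equation}\label{eq:newspec}
  \int_0^{1/2}\sigma_\xi(\epsilon)\,
  \frac{\dd\epsilon}{\epsilon\sqrt{|\ln\epsilon|}}<\infty .
 \end{equation}
\item $\norm\Psi=1$, and \eqref{eq:L} holds with $\delta_\Psi$ replaced by
 $\sqrt{d_\Psi}$, where
 \[
  d_\Psi(R):=\sup\{|\langle\Psi,X\Psi\rangle-\vev X|:\
  X\in\Alg(\DC_R)',\ \norm X\le1\}.
 \]
\end{enumerate}
\end{Prop}

Case (i) contains \eqref{eq:RS} for every degree. Case (ii) contains Herbst's
condition and \eqref{eq:dini}.

\begin{proof}
\emph{(i)} Let $\hat\chi\in C_c^\infty(\R^4)$. For large $R$ put
$\beta=(\frac12\ln R)^{-1/\gamma}$, so that $\norm{A_\beta}\le R^{1/2}$. The
operator $A'=\int_{|u|_c<R/2}\chi(u)A_\beta(u)\,\dd^4u$ lies in $\Alg(\DC_R)$ and
has norm at most $R$. Since $\chi$ decays rapidly,
\[
 \norm{A'\Omega-\hat\chi(H,\bP)\Psi}\le C\beta+CR^{-1}=O\big((\ln R)^{-1/\gamma}\big).
\]
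As $1/\gamma>1/2$, the vector $\hat\chi(H,\bP)\Psi$ is regular. Such vectors
approximate $\Psi$.

\emph{(ii)} Let $f$ be as in Section~\ref{sec:creation}. For $r\ge1$ choose
$A\in\Alg(\DC_r)$ with $\norm A\le r$ and
$\norm{A\Omega-\xi}\le\delta_\xi(r)+1/r$. Put
\[
 A'=\frac1r\int_0^r\dd t\int_{|\bx|\le3r}\dd^3x\,f(t,\bx)A(t,\bx).
\]
Then $A'\in\Alg(\DC_{5r})$, and $\norm{A'}\le Cr^{5/2}$ by the Cauchy-Schwarz
inequality. By \eqref{eq:KG}, removing the spatial cutoff changes $A'$ by
$O(1/r)$ in norm. With $h_0(\lambda)=\int_0^1\ee^{\ii s\lambda}\,\dd s$ we thus
have
\[
 \norm{A'\Omega-h_0(r\Lambda)\tilde f(\bP)\xi}\le C\big(\delta_\xi(r)+1/r\big).
\]
We split $h_0(r\Lambda)\tilde f(\bP)\xi$ according to the spectrum of $\Lambda$.
The part with $\Lambda=0$ is $\tilde f(\bP)\Psi$. The part with
$|\Lambda|>r^{-1/2}$ is $O(r^{-1/2})$. On the remaining part,
\[
 0<|M-m|^2\le|M^2-m^2|=|\Lambda|\,\big(H+\omega_m(\bP)\big)\le Cr^{-1/2},
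\]
so its norm is at most $C\sigma_\xi(Cr^{-1/4})$. Taking $r=R^{1/3}$, we obtain
for large $R$
\begin{equation}\label{eq:deltasigma}
 \delta_{\tilde f(\bP)\Psi}(R)\le
 C\big(\delta_\xi(R^{1/3})+\sigma_\xi(R^{-1/13})+R^{-1/6}\big).
\end{equation}
By \eqref{eq:newspec}, the vector $\tilde f(\bP)\Psi$ is regular. Such vectors
approximate $\Psi$.

\emph{(iii)} By (HK2) and (HK6), $\Omega$ is cyclic and separating for
$\mathfrak N=\Alg(\DC_R)'$. The state induced by $\Psi$ on $\mathfrak N$ is
therefore represented by a vector $\zeta$ in the natural positive cone, and
$\norm{\zeta-\Omega}^2\le d_\Psi(R)$ \cite[Thm.~2.5.31]{BR87}. The map
$X\zeta\mapsto X\Psi$, $X\in\mathfrak N$, defines a partial isometry
$V\in\mathfrak N'=\Alg(\DC_R)$ with $V\zeta=\Psi$. Hence
$\delta_\Psi(R)\le\norm{V(\Omega-\zeta)}\le\sqrt{d_\Psi(R)}$.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}

The scattering states of embedded particles exist under the logarithmic condition
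\eqref{eq:L}, which unifies and strictly weakens the spectral and the
Reeh-Schlieder hypotheses used so far. By Proposition~\ref{prop:criteria}\,(iii),
it is enough that the particle be hard to tell from the vacuum at large
distances.

The result one would most like to have is Theorem~\ref{thm:main} with $\HS_m$ in
place of $\Hreg$. We have not proved it, and we know of no counterexample.
Condition \eqref{eq:L} is not automatic, as Appendix~\ref{app:gff} shows. The
remaining gap can be described in two ways.

\begin{enumerate}[(a)]
\item If $A_j=A$ is any fixed local operator, the proof of Lemma~\ref{lem:path}
 shows that the differences $\norm{(\DD_{j+1}-\DD_j)\Omega}$ are always
 \emph{square} summable. Our argument needs them to be summable. The gap would be
 closed if the multi-particle differences $\Xi_{j+1}-\Xi_j$ were almost
 orthogonal at widely different times. At such times the operators involved are
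 time-like separated, and Lemma~\ref{lem:comm} gives no information.
\item For two particles the problem is exactly one of time-like commutators. Let
 $\BB_{1,T}$ and $\BB_{2,T}$ be creation families with disjoint velocity
 supports, for arbitrary vectors in $\HS_m$. Proposition~\ref{prop:energy} and
 Lemma~\ref{lem:comm} give
 \[
  \BB_{1,S}\BB_{2,S}\Omega-\BB_{1,T}\BB_{2,T}\Omega
  =[\BB_{1,S},\BB_{2,T}]\Omega+o(1)\qquad(S,T\to\infty).
 \]
 So the two-particle state exists if and only if the commutator vanishes on
 $\Omega$ in this double limit.
\end{enumerate}

\appendix
\section{Approximation rates in generalized free models}\label{app:gff}

Generalized free fields were used as a test case in \cite{Dy05} and
\cite[App.~C]{Du17}. They do not interact, so their only purpose here is to
separate the hypotheses. Let $m>0$ and
\[
 \dd\rho(\mu)=\dd\delta_m(\mu)+w(\mu)\,\dd\mu\qquad\text{on }[0,\infty),
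\]
where $\delta_m$ is the point measure at $m$. We assume that $w\ge1$ is locally
integrable and equal to one outside a compact set, and we put
\[
 \sigma(\epsilon):=\Big(\int_{|\mu-m|<\epsilon}w(\mu)\,\dd\mu\Big)^{1/2}.
\]
Let $\HS$ be the symmetric Fock space over
$\mathscr K=L^2(\omega_\mu(\bp)^{-1}\dd^3p\,\dd\rho(\mu))$. For a real test
function $g$ put $g_+(\bp,\mu)=\hat g(\omega_\mu(\bp),\bp)$ and
$\varphi(g)=a^*(g_+)+a(g_+)$. The algebra $\Alg(\mathcal O)$ is generated by the
operators $\ee^{\ii\varphi(g)}$ with $g\in C_c^\infty(\mathcal O)$. This net
satisfies (HK1)--(HK6). The mass spectrum in the multi-particle layers is
continuous, so $\HS_m$ is the summand $\mu=m$ of $\mathscr K$.

\begin{Prop}\label{prop:gff}
In these models the following holds.
\begin{enumerate}[(i)]
\item No non-zero $\Psi\in\HS_m$ satisfies \eqref{eq:RS}, for any $\gamma$.
\item For each non-zero $\Psi\in\HS_m$ there is $c>0$ with
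 $\delta_\Psi(R)\ge c\,\sigma(R^{-3})$ for large $R$.
\item If $\sigma$ satisfies \eqref{eq:newspec}, then $\Hreg=\HS_m$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix $\Psi\neq0$ in $\HS_m$ and a compact set $K\subset\R^3\setminus\{0\}$ with
$c_0:=\norm\Psi_{L^2(K)}>0$. Let $I=[m/2,3m/2]$. We claim that for
$A\in\Alg(\DC_R)$, $R\ge1$, the component of $A\Omega$ in $\mathscr K$ is given
on $K\times I$ by a smooth function $G:I\to L^2(K)$ with
\begin{equation}\label{eq:bernstein}
 \sup_{\mu\in I}\norm{G^{(N)}(\mu)}\le C_NR^{N+1/2}\norm A\qquad(N\ge0).
\end{equation}

We may assume $A=A^*$. Let $\mathscr S\subset\mathscr K$ be the closed real span
of the vectors $g_+$ with real $g\in C_c^\infty(\DC_R)$. If $k\in\mathscr K$ is
symplectically orthogonal to $\mathscr S$, then the Weyl operators of $sk$,
$s\in\R$, commute with $A$. Differentiating the vacuum expectation value of the
commutator at $s=0$ gives $\operatorname{Im}\langle k,A\Omega\rangle=0$. So the
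one-particle component of $A\Omega$ lies in the double symplectic complement of
$\mathscr S$, which is $\mathscr S$. Its norm is at most $\norm A$. By
approximation, it suffices to prove \eqref{eq:bernstein} for $G=g_+$, with
$\norm{g_+}$ in place of $\norm A$.

As in Landau's treatment of these fields \cite{La74}, we regard the mass as a
Fourier variable. Let $\check g(t,\bp)$ be the spatial Fourier transform of $g$.
Then $g_+=u+\ii\omega_\mu v$, where
\[
 u=\int\cos(t\omega_\mu)\,\check g(t,\bp)\,\dd t,\qquad
 v=\int\frac{\sin(t\omega_\mu)}{\omega_\mu}\,\check g(t,\bp)\,\dd t .
\]
For fixed $\bp$ these are even entire functions of $\mu$, of exponential type at
most $R$. Since $g$ is real, $u-\ii\omega_\mu v=\overline{g_+(-\bp,\mu)}$.
Therefore $u$ and $\omega_\mu v$ have norm at most $\norm{g_+}$ in $\mathscr K$.

Let $\tau(\mu)=\sin(x)/x$ with $x=(\mu-m)/m$. On $K\times\R$ we have
$|\tau|^2\le C/\omega_\mu$, and $\omega_\mu$ is bounded away from zero. Using
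$w\ge1$ we get
\[
 \int_K\int_\R\big(|\tau u|^2+|\tau v|^2\big)\,\dd\mu\,\dd^3p\le C\norm{g_+}^2 .
\]
By the Paley-Wiener theorem, the Fourier transforms of $\tau u$ and $\tau v$ in
$\mu$ are supported in $[-R-1/m,R+1/m]$. Their $N$-th derivatives in $\mu$ are
thus bounded by $C_NR^{N+1/2}$ times their norms in $L^2(\R)$. As $1/\tau$ and
$\omega_\mu$ are smooth on $K\times I$, this proves \eqref{eq:bernstein}.

Now write $\delta=\norm{A\Omega-\Psi}$. Then
\begin{equation}\label{eq:Gerr}
 \norm{G(m)-\Psi}_{L^2(K)}^2+\int_I\norm{G(\mu)}^2w(\mu)\,\dd\mu\le C\delta^2 ,
\end{equation}
so $\norm{G(m)}\ge c_0/2$ when $\delta$ is small.

\emph{(i)} Suppose that \eqref{eq:RS} holds and take $A=A_\beta$, with $R$ fixed.
Then $\norm G_{L^2(I)}\le C\beta$ and $\norm G_{H^N(I)}\le C_N\beta^{-\gamma}$.
The Gagliardo-Nirenberg inequality gives
\[
 \norm{G(m)}\le C_N\norm G_{L^2(I)}^{1-\frac1{2N}}\norm G_{H^N(I)}^{\frac1{2N}}
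 \le C_N'\,\beta^{1-\frac{1+\gamma}{2N}} .
\]
For $2N>1+\gamma$ this tends to zero with $\beta$, a contradiction.

\emph{(ii)} Let $\norm A\le R$. We may assume that $\delta$ is small. By
\eqref{eq:bernstein}, $\norm{G'}\le CR^{5/2}$. For large $R$ we thus have
$\norm{G(\mu)}\ge c_0/4$ whenever $|\mu-m|<R^{-3}$. Now \eqref{eq:Gerr} gives
$\delta\ge c\,\sigma(R^{-3})$.

\emph{(iii)} Let $g\in C_c^\infty(\R^4)$ be real and $\xi=\varphi(g)\Omega$. For
large $R$, the operator $\varphi(g)\mathbf 1_{[-R,R]}(\varphi(g))$ belongs to
$\Alg(\DC_R)$. It shows that
$\delta_\xi(R)\le\norm{\varphi(g)^2\Omega}/R$, so $\xi$ is regular. Also
$\sigma_\xi\le C\sigma$ near zero, because $\hat g$ decays rapidly. By
Proposition~\ref{prop:criteria}\,(ii), $E_m\xi\in\Hreg$. These vectors are total
in $\HS_m$.
\end{proof}

The models of \cite[App.~C]{Du17} with $\alpha=1$ and $m>0$ are of the present
form, with $\sigma$ decaying like a power. In them the strengthened
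Reeh-Schlieder property fails by (i), while $\Hreg=\HS_m$ by (iii).

Finally, take
\[
 w(\mu)=1+|\mu-m|^{-1}\big|\ln|\mu-m|\big|^{-b},\qquad b>1,
\]
near $\mu=m$, and $w=1$ elsewhere. Then $\sigma(\epsilon)$ is comparable to
$|\ln\epsilon|^{-(b-1)/2}$. For $2<b\le3$ we have $\Hreg=\HS_m$ by (iii). On the
other hand, (ii) shows that $\int\delta_\Psi(R)\,\dd R/R=\infty$ for every
non-zero $\Psi\in\HS_m$. By \eqref{eq:deltasigma}, no local vector with a
non-zero single-particle component satisfies \eqref{eq:dini}, and by (i) none of
these $\Psi$ satisfies \eqref{eq:RS}. Thus \eqref{eq:L} is strictly weaker than
the earlier hypotheses. For $1<b\le2$, part (ii) gives $\Hreg=\{0\}$, so
\eqref{eq:L} does not follow from the postulates.

\begin{thebibliography}{AHR62}
\bibitem[AHR62]{AHR62} H.~Araki, K.~Hepp, D.~Ruelle, \emph{On the asymptotic
behaviour of Wightman functions in space-like directions}, Helv.\ Phys.\ Acta
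\textbf{35} (1962), 164--174.
\bibitem[BD]{BD} D.~Buchholz, W.~Dybalski, \emph{Scattering in relativistic
quantum field theory: basic concepts, tools, and results},
arXiv:math-ph/0509047 (revised version).
\bibitem[BR87]{BR87} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.
\bibitem[Bu77]{Bu77} D.~Buchholz, \emph{Collision theory for massless bosons},
Commun.\ Math.\ Phys.\ \textbf{52} (1977), 147--173.
\bibitem[Bu90]{Bu90} D.~Buchholz, \emph{Harmonic analysis of local operators},
Commun.\ Math.\ Phys.\ \textbf{129} (1990), 631--641.
\bibitem[DH14]{DH14} P.~Duch, A.~Herdegen, \emph{Massless asymptotic fields and
Haag-Ruelle theory}, arXiv:1410.7665.
\bibitem[Du17]{Du17} M.~Duell, \emph{Strengthened Reeh-Schlieder property and
scattering in quantum field theories without mass gaps}, Commun.\ Math.\ Phys.\
\textbf{352} (2017), 935--966; arXiv:1603.07512.
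\bibitem[Dy05]{Dy05} W.~Dybalski, \emph{Haag-Ruelle scattering theory in presence
of massless particles}, Lett.\ Math.\ Phys.\ \textbf{72} (2005), 27--38;
arXiv:hep-th/0412226.
\bibitem[Dy09]{Dy09} W.~Dybalski, \emph{Coincidence arrangements of local
observables and uniqueness of the vacuum in QFT}, arXiv:0905.2050.
\bibitem[Ha58]{Ha58} R.~Haag, \emph{Quantum field theories with composite
particles and asymptotic conditions}, Phys.\ Rev.\ \textbf{112} (1958), 669--673.
\bibitem[Hdg13]{Hdg13} A.~Herdegen, \emph{Infraparticle problem, asymptotic
fields and Haag-Ruelle theory}, arXiv:1210.1731.
\bibitem[Hep65]{Hep65} K.~Hepp, \emph{On the connection between the LSZ and
Wightman quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{1} (1965),
95--111.
\bibitem[HPR26]{HPR26} A.~Hebbar, T.~Pochart, B.~C.~van Rees, \emph{Why S exists:
the Haag-Ruelle theory}, arXiv:2611.38145.
\bibitem[Hrb71]{Hrb71} I.~Herbst, \emph{One-particle operators and local internal
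symmetries}, J.\ Math.\ Phys.\ \textbf{12} (1971), 2480--2490.
\bibitem[La74]{La74} L.~J.~Landau, \emph{On local functions of fields}, Commun.\
Math.\ Phys.\ \textbf{39} (1974), 49--62.
\bibitem[LPW81]{LPW81} L.~Landau, J.~F.~Perez, W.~F.~Wreszinski, \emph{Energy
gap, clustering, and the Goldstone theorem in statistical mechanics}, J.\ Stat.\
Phys.\ \textbf{26} (1981), 755--766.
\bibitem[RS79]{RS3} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical
Physics III: Scattering Theory}, Academic Press, 1979.
\bibitem[Ru62]{Ru62} D.~Ruelle, \emph{On the asymptotic condition in quantum
field theory}, Helv.\ Phys.\ Acta \textbf{35} (1962), 147--163.
\end{thebibliography}

\end{document}
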